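\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Germ}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Groups of germs on the line: \\ Growth and holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated group of germs at $0$ of $C^{1+\alpha}$ diffeomorphisms of the line, with no free subsemigroup. We prove that $G$ is virtually nilpotent if its pseudogroup has no resilient point. The same holds if the torsion-free nilpotent quotients of its finite-index subgroups have bounded class, and for $C^\infty$ germs this bound may depend on the subgroup. In particular, intermediate growth never occurs in the holonomy of a codimension-one $C^{1+\alpha}$ foliation without resilient leaves.

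We give two applications. Grigorchuk's Gap Conjecture holds, with the conjectured exponent $1/2$, for all groups of $C^\infty$ germs. And the Grigorchuk--Mach\`i group is not a group of $C^{1+\alpha}$ germs for any $\alpha>0$, although it is a group of $C^{1,\omega}$ germs whenever $\omega$ is weaker than every H\"older modulus.
\end{abstract}

\section{Introduction}

Write $\Germ^r$ for the group of germs at $0$ of $C^r$ diffeomorphisms of $\R$ fixing $0$. Its subgroups arise as holonomy groups: following the nearby leaves around loops in a leaf $L$ of a codimension-one $C^r$ foliation gives a homomorphism $\pi_1(L)\to\Germ^r$. We are interested in how fast a finitely generated subgroup $G\subset\Germ^r$ can grow.

Recall that the \emph{growth function} $b_G(n)$ counts the elements of word length at most $n$. Virtually nilpotent groups have polynomial growth, and groups containing a \emph{free subsemigroup} (always on two generators) have exponential growth. Growth which is neither polynomial nor exponential is called \emph{intermediate}.

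Two classical theorems apply to germs. Thurston \cite{Thurston} proved that a nontrivial finitely generated group of orientation-preserving $C^1$ germs maps onto $\Z$. Plante and Thurston \cite{PT} proved that a group of $C^2$ germs with polynomial growth is virtually abelian. Neither theorem excludes intermediate growth.

For groups acting on a whole interval, much more is known. Grigorchuk and Mach\`i \cite{GM} showed that a torsion-free group of intermediate growth, constructed in \cite{Gr85}, acts faithfully on $[0,1]$. Navas \cite{Navas} realized this group by $C^1$ diffeomorphisms; see \cite{KMST} for a general result of this kind. In the same paper he proved that, for $\alpha>0$, a finitely generated group of $C^{1+\alpha}$ diffeomorphisms of $[0,1]$ with no free subsemigroup is virtually nilpotent.

This theorem does not apply to germs. Once representatives of the generators are chosen, each relation holds on its own neighborhood of $0$. If the group is not finitely presented, these neighborhoods may shrink to a point, and on no fixed interval need we see an action of $G$. We will give an argument which uses only finitely many relations.

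Representatives of the generators do define a \emph{pseudogroup} on a neighborhood of $0$. A point $p$ is \emph{resilient} for a pseudogroup if there are elements $f,g$ such that $f(p)=p\neq g(p)$, and $f$ contracts the segment between $p$ and $g(p)$ towards $p$. A leaf of a foliation is resilient if it passes through a resilient point of the holonomy pseudogroup. Throughout, $0<\alpha\le1$, and $C^{1+\alpha}$ means that the derivative is $\alpha$-H\"older.

\begin{theorem}
\label{Main}
Let $G\subset\Germ^{1+\alpha}$ be a finitely generated group with no free subsemigroup. Then $G$ is virtually nilpotent in each of the following cases.
\begin{enumerate}[(a)]
\item Some representatives of a finite generating set generate a pseudogroup without resilient points on a neighborhood of $0$.
\item There is an integer $c$ such that every torsion-free nilpotent quotient of every finite-index subgroup of $G$ has class at most $c$.
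\item $G\subset\Germ^\infty$, and for each finite-index subgroup $H\subset G$ there is an integer $c(H)$ bounding the class of the torsion-free nilpotent quotients of $H$.
\end{enumerate}
\end{theorem}

Cases (b) and (c) assume nothing about the dynamics, and in (c) the germs may be infinitely tangent to the identity. Like Thurston's theorem, these cases produce quotients: a group of germs which is not virtually nilpotent, and has no free subsemigroup, must virtually map onto torsion-free nilpotent groups of arbitrarily large class.

The proof rests on two estimates. First, at the scale by which the generators move a point, they are almost affine. The affine group is metabelian, so going two steps down the derived series turns a displacement $\delta$ into one of order at most $\delta^{1+\alpha}$. Second, along an orbit, the displacements of a finitely generated normal subgroup satisfy an almost linear recurrence, whose linear part has polynomial growth. Together they allow us to go far along an orbit, to a place where a deep derived subgroup barely moves, and to carry this information back to the starting point.

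Case (a) answers the growth question for a large class of foliations. It includes all foliations of closed manifolds with zero geometric entropy, since a resilient leaf forces positive entropy \cite{GLW}.

\begin{corollary}
Let $\mathcal F$ be a codimension-one $C^{1+\alpha}$ foliation without resilient leaves. Every finitely generated subgroup of the holonomy group of a leaf of $\mathcal F$ is virtually nilpotent or contains a free subsemigroup. In particular, none has intermediate growth.
\end{corollary}

\subsection{Applications: The growth gap and the H\"older threshold}

Grigorchuk's Gap Conjecture, in its strong form, says that a finitely generated group which is not virtually nilpotent grows at least as fast as $e^{\sqrt n}$; see \cite{Gr14}. Groups of orientation-preserving germs are left-orderable, and for left-orderable groups Grigorchuk \cite{Gr14} obtained a gap with exponent $1/6$ in place of $1/2$. His argument passes through residually solvable groups, for which Eberhard and Maini \cite{EM} have since reached every exponent below $1/4$. For smooth germs, and so for the holonomy groups of all smooth codimension-one foliations, we prove the conjecture itself.

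\begin{theorem}
\label{Gap}
If a finitely generated group $G\subset\Germ^\infty$ is not virtually nilpotent, there is $\kappa>0$ such that $b_G(n)\ge e^{\kappa\sqrt n}$ for all $n$.
\end{theorem}

Our second application concerns the Grigorchuk--Mach\`i group $\Gamma$. It acts on sequences of integers $(l,w)\in\Z\times\Z^{\N}$, and is generated by $\mathtt a(l,w)=(l+1,w)$ together with three elements defined recursively:
\[
\begin{array}{llll}
\mathtt b(l,w)=(l,\mathtt aw), & \mathtt c(l,w)=(l,\mathtt aw), & \mathtt d(l,w)=(l,w) & \text{for $l$ even},\\
\mathtt b(l,w)=(l,\mathtt cw), & \mathtt c(l,w)=(l,\mathtt dw), & \mathtt d(l,w)=(l,\mathtt bw) & \text{for $l$ odd}.
\end{array}
\]
In the $C^1$ action constructed in \cite{Navas}, the derivatives have a logarithmic modulus of continuity. Given an increasing modulus of continuity $\omega$, call $f$ of class $C^{1,\omega}$ if $|f'(x)-f'(y)|\le C\omega(|x-y|)$ for some $C$. We take moduli to be concave.

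\begin{theorem}
\label{Threshold}
For every $\alpha>0$, every homomorphism $\Gamma\to\Germ^{1+\alpha}$ has virtually abelian image. On the other hand, if $t^\alpha=O(\omega(t))$ as $t\to0$ for every $\alpha>0$, then $\Gamma$ acts on $[0,1]$ by $C^{1,\omega}$ diffeomorphisms in such a way that only the identity has trivial germ at $0$.
\end{theorem}

The second assertion is the easier one. It shows that the H\"older hypothesis in cases (a) and (b) of Theorem \ref{Main} cannot be replaced by any such modulus.

\subsection{Remarks and Questions}

We do not know whether the additional hypotheses in Theorem \ref{Main} can be dropped altogether.

\begin{question}
Is every finitely generated subgroup of $\Germ^{1+\alpha}$ with no free subsemigroup virtually nilpotent?
\end{question}

In a counterexample, resilient points would accumulate at $0$ for every choice of representatives. By case (c), a group of $C^\infty$ germs of intermediate growth would also have a finite-index subgroup with a quotient as in the following purely algebraic question, which to our knowledge is open.

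\begin{question}
Is there a residually torsion-free nilpotent group of intermediate growth?
\end{question}

Several of our tools have a history. Treating displacements as an approximate homomorphism is Thurston's idea \cite{Thurston}. The effect of conjugation on this homomorphism was used in \cite{BMNR} and \cite{BKKT}, for hyperbolic automorphisms; ours are virtually unipotent, so we must control the accumulation of errors. The smooth commutator estimate in Lemma \ref{Rescale} is of the kind used by Ghys \cite{Ghys}. Descending through the fixed sets of subgroups, and then controlling distortion on the complementary intervals, follows the scheme of \cite{Navas}; see also \cite{DKN}.

\section{Proof of Theorems \ref{Main}, \ref{Gap} and \ref{Threshold}}

We begin with Theorem \ref{Main}. The orientation-preserving elements form a subgroup of index at most two in $G$, which embeds in the product of its groups of germs on $[0,\infty)$ and on $(-\infty,0]$. The hypotheses pass to these two groups. So we may assume that $G$ is a group of germs on $[0,\infty)$; in particular it is torsion-free. In case (c) we take $\alpha=1$.

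Let $G_0=G$ and $G_{k+1}=[G_k,G_k]$. The lower central series of a group $N$ is written $N=\gamma_1(N)\supset\gamma_2(N)\supset\cdots$. We use the following known result. The first assertion is in \cite{LMR} and goes back to arguments of Milnor and Rosset; the second is in \cite{Rosenblatt}.

\begin{theorem}
\label{Algebra}
If $G$ is finitely generated and has no free subsemigroup, then every $G_k$ is finitely generated, and every solvable quotient of $G$ is virtually nilpotent.
\end{theorem}

It is therefore enough to show that some $G_k$ is trivial. We suppose, for a contradiction, that none is.

The space $V_k=\Hom(G_k,\R)$ is finite-dimensional, and $G$ acts on it by $(g\cdot\varphi)(h)=\varphi(g^{-1}hg)$. Choose a finite-index normal subgroup $H\supset G_{k+1}$ such that $H/G_{k+1}$ is torsion-free nilpotent, and let $m_k$ be its class. In case (b), $m_k\le c$ for all $k$.

The group $(G_k\cap H)/G_{k+1}$ has finite index in $G_k/G_{k+1}$, so any product of $m_k$ operators $h-1$ with $h\in H$ vanishes on $V_k$. Expanding a word in generators of $H$ in terms of these operators, and using that $H$ has finite index, we get
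\begin{equation}
\label{poly}
\|g\|_{V_k}\le C_k(1+|g|)^{m_k}\qquad(g\in G),
\end{equation}
where $|g|$ is the word length. Also, $V_k$ has a finite filtration on whose successive quotients $H$ acts trivially. The $H$-orbit of a nonzero vector therefore stays away from $0$. A $G$-orbit is a finite union of $H$-orbits, so
\begin{equation}
\label{distal}
\inf_{g\in G}\|g\cdot\varphi\|>0\qquad(0\ne\varphi\in V_k).
\end{equation}

For each $k$, fix a finite symmetric generating set $S_k\not\ni1$ of $G_k$. Represent its elements by compactly supported diffeomorphisms of $\R$ of the given regularity, with inverses represented by inverses. Let $F_k$ be the free group with one letter for each pair $\{s,s^{-1}\}\subset S_k$. A word in $S_k$ then defines both an element of $G_k$ and a diffeomorphism of $\R$. Put
\[
\delta_k(x)=\max_{s\in S_k}|s(x)-x|,\qquad \eta_k(x)=\max_{s\in S_k}|\log s'(x)|,\qquad Z_k=\{x\ge0:\delta_k(x)=0\}.
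\]

An identity in $G$ holds for the representatives on some interval $[0,\eps]$. We will use only finitely many identities, and ``for small $x$'' will mean ``for all $x$ in some interval $[0,\eps]$ with $0<\eps<1$.'' Constants may depend on the sets $S_k$ and the fixed words involved, but not on $x$.

\begin{lemma}
\label{Rescale}
Fix a word $w=s_p\cdots s_1$ in $S_k$, and write $\delta=\delta_k(x)$, $\eta=\eta_k(x)$. Uniformly for $x\in[0,1]$:
\begin{enumerate}[(i)]
\item $w(x)-x=\sum_i(s_i(x)-x)+O\big(\delta(\eta+\delta^\alpha)\big)$;
\item $\log w'(x)=\sum_i\log s_i'(x)+O(\delta^\alpha)$;
\item if $w\in F_k''$, then $w(x)-x=O(\delta^{1+\alpha})$;
\item if the representatives are $C^\infty$ and $w\in\gamma_q(F_k'')$, then $w(x)-x=O(\delta^{1+q})$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\delta=0$ all the letters fix $x$, and the assertions are clear. Otherwise, conjugate by setting $\tilde f(y)=(f(x+\delta y)-x)/\delta$. For $s\in S_k$, the affine map
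\[
A_s(y)=s'(x)\,y+\frac{s(x)-x}{\delta}
\]
stays in a compact subset of the affine group, and $\tilde s=A_s+O(\delta^\alpha)$ in the $C^1$ norm on each compact interval. Hence $\tilde w=A_{s_p}\cdots A_{s_1}+O(\delta^\alpha)$ in the same sense. The value and the derivative at $0$ give (i) and (ii). The word $s^{-1}s$ shows that $A_{s^{-1}}=A_s^{-1}+O(\delta^\alpha)$. As the affine group is metabelian, $\tilde w=\id+O(\delta^\alpha)$ for $w\in F_k''$, which gives (iii).

In the smooth case these estimates hold with $\alpha=1$ in every $C^r$ norm on each compact interval. Let $E_q$ be the subgroup of words $w$ such that $\tilde w=\id+O(\delta^q)$ in all these norms. Then $F_k''\subset E_1$. For maps $f=\id+\phi$ and $g=\id+\psi$ we have
\[
fg(gf)^{-1}-\id=\big((\phi\circ g-\phi)-(\psi\circ f-\psi)\big)\circ(gf)^{-1}.
\]
It follows that $[E_q,E_1]\subset E_{q+1}$. Thus $\gamma_q(F_k'')\subset E_q$, which gives (iv).
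\end{proof}

Express the elements of $S_{k+1}$ as words in $F_k'$, and those of $S_{k+2}$ as words in $F_k''$. For small $x$ the lemma yields
\begin{equation}
\label{descent}
\delta_{k+1}\le C\delta_k,\qquad \eta_{k+1}\le C\delta_k^\alpha,\qquad \delta_{k+2}\le C\delta_k^{1+\alpha}.
\end{equation}
In particular $Z_k\subset Z_{k+1}$ near $0$. Moreover, given $j$ and $k$, for each $g\in S_j$ and $h\in S_k$ there is a word $u$ in $S_k$ with
\begin{equation}
\label{normal}
h(g(x))=g(u(x))\qquad\text{for small }x,
\end{equation}
because $G_k$ is normal. So for small $x$, we have $x\in Z_k$ if and only if $g(x)\in Z_k$.

The next lemma is a quantitative version of this invariance. Set
\[
M_k=m_k+3+(2m_k+5)/\alpha.
\]

\begin{lemma}
\label{Transport}
Given $j$ and $k$, there are $\eps,\lambda_0>0$ with the following property. Let $x_0,\dots,x_n\in[0,\eps]$ satisfy $x_{i+1}=s_i(x_i)$ with $s_i\in S_j$, and put $D_i=(s_{i-1}\cdots s_0)'(x_0)$. Suppose that $0<\lambda\le\lambda_0$ and
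\[
n\le\lambda^{-1},\qquad \max_{i\le n}D_i\le\lambda^{-2},\qquad \delta_k(x_0)+\eta_k(x_0)\le\lambda^{M_k}.
\]
Then $\delta_k(x_n)\le\lambda$.
\end{lemma}

\begin{proof}
Drop the index $k$ from $\delta,\eta,m,M,V$, and let $e=\eta+\delta^\alpha$. In $\R^{S_k}$, with the maximum norm, consider the vectors
\[
v(x)=(h(x)-x)_{h\in S_k},\qquad z(x)=(\log h'(x))_{h\in S_k}.
\]
Their norms are $\delta(x)$ and $\eta(x)$. Regard $V$ as a subspace of $\R^{S_k}$, and fix a linear projection $P$ onto it. The subspace $V$ is cut out by the linear equations coming from finitely many relations among the elements of $S_k$. Lemma \ref{Rescale}, applied to these relations, gives for small $x$
\[
\|v-Pv\|\le C\delta e,\qquad \|z-Pz\|\le C\delta^\alpha.
\]
With $g,h,u$ as in (\ref{normal}), we have
\begin{align*}
h(gx)-gx&=g'(x)\,(u(x)-x)+O(\delta(x)^{1+\alpha}),\\
\log h'(gx)&=\log u'(x)+O(\delta(x)^\alpha).
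\end{align*}
Apply Lemma \ref{Rescale} to $u$, which represents $g^{-1}hg$. Writing $L_g(y)=g\cdot Py$, we obtain
\begin{equation}
\label{recurrence}
v(gx)=g'(x)\big(L_gv(x)+O(\delta(x)e(x))\big),\qquad z(gx)=L_gz(x)+O(\delta(x)^\alpha).
\end{equation}
Choose $\eps$ so that this holds on $[0,\eps]$ for all $g\in S_j$.

By (\ref{poly}), once $\lambda$ is small, any product of at most $n$ of the operators $L_g$ has norm at most $B=\lambda^{-m-1}$. Put $v_i=v(x_i)/D_i$. Iterating (\ref{recurrence}) gives
\begin{align}
\|v_i\|&\le B\Big(\lambda^M+C\sum_{l<i}\|v_l\|\,e(x_l)\Big),\label{sumv}\\
\eta(x_i)&\le B\Big(\lambda^M+C\sum_{l<i}\delta(x_l)^\alpha\Big).\label{sumz}
\end{align}
We claim that $\|v_i\|\le2B\lambda^M$ for all $i\le n$. Suppose this is known for the indices $l<i$. For these indices,
\[
\delta(x_l)=D_l\|v_l\|\le2\lambda^{M-m-3},\qquad\text{so}\qquad\delta(x_l)^\alpha\le2\lambda^{2m+5}.
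\]
By (\ref{sumz}), $\eta(x_l)=O(\lambda^{m+3})$, and hence $e(x_l)=O(\lambda^{m+3})$. The sum in (\ref{sumv}) is then
\[
O(\lambda^{-1}\cdot B\lambda^M\cdot\lambda^{m+3})=O(\lambda^{M+1}),
\]
with a constant independent of the path. This proves the claim if $\lambda_0$ is small enough. Finally, $\delta(x_n)\le2\lambda^{M-m-3}\le\lambda$.
\end{proof}

To use this lemma we need displacements that are small in comparison with the exponent $M_k$, which itself depends on $k$. This is the role of hypotheses (b) and (c).

\begin{lemma}
\label{Small}
In cases (b) and (c), for every $j$ there is $k>j$ such that $\delta_k+\eta_k\le C\delta_j^{M_k+1}$ for small $x$.
\end{lemma}

\begin{proof}
In case (b) the numbers $M_k$ are bounded. For $k=j+2i+1$, (\ref{descent}) gives $\delta_k+\eta_k\le C\delta_j^{\alpha(1+\alpha)^i}$, so it suffices to take $i$ large.

In case (c), put $N=G_{j+2}$. Let $H\subset G$ be the preimage of the largest nilpotent normal subgroup of the virtually nilpotent group $G/N'$. Then $H$ has finite index and contains $N$. Let $N_q$ be the set of elements of $N$ having a positive power in $\gamma_q(N)$. It is a characteristic subgroup of $N$, and $N/N_q$ is torsion-free nilpotent.

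A theorem of P.~Hall \cite[5.2.10]{Robinson} says that a group $A$ is nilpotent if it has a nilpotent normal subgroup $K$ with $A/K'$ nilpotent. Hence $H/N_q$ is nilpotent. Its torsion subgroup meets $N/N_q$ trivially, so $N/N_q$ embeds in a torsion-free nilpotent quotient of $H$, and has class at most $c(H)$. With $l=j+2+c(H)$, it follows that $G_l\subset N_q$ for every $q$.

Now take $k=l+1$ and $q\ge M_k$. Each $s\in S_l$ has a power $s^p$, $p\ge1$, which is represented by a word in $\gamma_q(F_j'')$. Since $s$ is increasing, Lemma \ref{Rescale}(iv) gives, for small $x$,
\[
|s(x)-x|\le|s^p(x)-x|\le C\delta_j(x)^{1+q}.
\]
We conclude by (\ref{descent}), recalling that $\alpha=1$.
\end{proof}

Define $T_j(x)=\min_{s\in S_j}s(x)$. This is an increasing bi-Lipschitz homeomorphism, with inverse $\max_{s\in S_j}s$. Since $S_j$ is symmetric and its elements are bi-Lipschitz,
\begin{equation}
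\label{step}
C^{-1}\delta_j(x)\le x-T_j(x)\le\delta_j(x),\qquad 0\le T_j^{-1}(x)-x\le\delta_j(x).
\end{equation}
We can now show that the deeper derived subgroups have many common fixed points.

\begin{lemma}
\label{Fixed}
In all three cases, for every $j$ there is $k>j$ such that $Z_k$ meets $[T_j(x),x]$ for all small $x$.
\end{lemma}

\begin{proof}
Write $T=T_j$. Since $Z_j\subset Z_k$ near $0$, we only need to consider $x\notin Z_j$, so that $T(x)<x$.

\emph{Cases (b) and (c).} Take $k$ from Lemma \ref{Small}. Let $I_n=[T^{n+1}(x),T^n(x)]$ and $\lambda_n=|I_n|$. As $\sum\lambda_n\le1$, there are infinitely many $n$ with $n\le\lambda_n^{-1}$. Consider such an $n$. We have
\[
\int_{I_n}\sum_{i=0}^n(T^{-i})'(y)\,dy=\sum_{i=0}^n\lambda_{n-i}\le1.
\]
Bi-Lipschitz maps are differentiable almost everywhere and preserve null sets. So there is $y\in I_n$ such that $T^{-1}$ is differentiable at every point of the orbit of $y$, and $(T^{-i})'(y)\le\lambda_n^{-1}$ for all $i\le n$. At a point where $T^{-1}$ is differentiable, its derivative equals that of any $s\in S_j$ attaining the maximum. Thus $y,T^{-1}(y),\dots,T^{-n}(y)$ is a path in $[0,x]$ as in Lemma \ref{Transport}, with $D_i\le\lambda_n^{-1}$.

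By (\ref{step}), $\delta_j(y)\le C(\lambda_n+\lambda_{n+1})\le C'\lambda_n$. Hence $\delta_k(y)+\eta_k(y)\le\lambda_n^{M_k}$ when $n$ is large, and Lemma \ref{Transport} gives $\delta_k(T^{-n}(y))\le\lambda_n$. The point $T^{-n}(y)$ lies in $I_0$. Letting $n\to\infty$, we see that the minimum of $\delta_k$ on $I_0$ is $0$.

\emph{Case (a).} We take $k=j+1$. Let $a=\lim T^n(x)$, which lies in $Z_j$. By the invariance of $Z_k$, it is enough to find a point of $Z_k$ in $U=(a,x)$.

For small $x$, the pseudogroup generated by $S_j$ on $U$ has no resilient point. Each of its orbits meets the compact set $[T^2(x),T(x)]$. So there is a minimal nonempty invariant set $\Lambda$ closed in $U$, and it accumulates at $a$. Say that a word in $S_j$ is \emph{defined on} $(a,y]$ if $y\in U$ stays in $U$ as the letters are applied one by one. Every word is defined on some such interval.

We claim that a word $w$ defined on $(a,y]$ which moves a point $q\in\Lambda\cap(a,y]$ has no fixed point in $(a,y]$. Otherwise, choose a fixed point $p\in(a,y]$ with no other fixed point between $p$ and $q$. One of $w^{\pm1}$ contracts the segment between $p$ and $q$ towards $p$. Hence $p\in\Lambda$, and $\Lambda$ meets the interior of this segment. The orbit of $p$ is dense in $\Lambda$, so it enters the interior too, and $p$ is resilient. This proves the claim.

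Let $Q$ be the quotient of $F_j$ by the normal subgroup of words fixing all points of $\Lambda$ near $a$. By the claim, $Q$ is totally ordered by comparing values on $\Lambda$ near $a$, and this order is invariant on both sides.

The order is also Archimedean. Indeed, let $u,w<1$ in $Q$. Choose $y\in\Lambda$ such that $u^{\pm1}$ and $w$ are defined on $(a,y]$, and $w<\id$ there. Then $w^n(y)\to a$, so $u^{-1}w^n(y)<y$ for some $n$. The word $u^{-1}w^n$ is defined on $(a,y]$, and by the claim it moves every point of $(a,y]$ to the left. Thus $w^n<u$.

By H\"older's theorem on Archimedean groups, $Q$ is abelian. The finitely many words in $F_j'$ representing $S_{j+1}$ therefore fix all points of $\Lambda$ near $a$, and these points lie in $Z_{j+1}$.
\end{proof}

In case (a) we need one more standard fact; see \cite[Section 2.2.5]{NavasBook}, where the hypothesis is expressed as the absence of crossed elements. A finitely generated group of increasing homeomorphisms of an open interval without resilient points preserves a nonzero Radon measure $\mu$. The \emph{translation number} of an element $g$ is the signed $\mu$-measure of the half-open interval from $y$ to $g(y)$. It does not depend on $y$, and defines a homomorphism to $\R$, which is nonzero if there is no global fixed point.

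\begin{proof}[Proof of Theorem \ref{Main}]
Choose an even $j$ with $\alpha(1+\alpha)^{j/2}\ge1$. By (\ref{descent}), $\delta_j^\alpha\le C\delta_0$ for small $x$. Take $k>j$ from Lemma \ref{Fixed}. In cases (b) and (c), use Lemma \ref{Small} again to choose $l>k$ with
\begin{equation}
\label{last}
\delta_l+\eta_l\le C\delta_k^{M_l+1}\qquad\text{for small }x.
\end{equation}
All indices are now fixed. Choose $\eps>0$ so small that the preceding statements about them hold on $[0,\eps]$ and on its images under $S_0$ and $S_j$. By Lemma \ref{Fixed}, we may also arrange that $\eps\in Z_k$.

Call a component of $[0,\eps]\setminus Z_k$ a \emph{gap}. Gaps exist because $G_k$ is nontrivial, and each is invariant under $S_k$. If $x$ lies in a gap $J$, then $Z_k$ meets both $[T_j(x),x]$ and $[x,T_j^{-1}(x)]$. Hence $|J|\le2\delta_j(x)$.

Fix such $x$ and $J$. Put $x_n=T_0^n(x)$, choose $s_n\in S_0$ with $s_n(x_n)=x_{n+1}$, and let $g_n=s_{n-1}\cdots s_0$. By the invariance of $Z_k$, the interval $J_n=g_n(J)$ is the gap containing $x_n$. Therefore
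\[
\sum_n|J_n|^\alpha\le C\sum_n\delta_0(x_n)\le C'\sum_n(x_n-x_{n+1})<\infty.
\]
The functions $\log s'$ are $\alpha$-H\"older, so by the chain rule there is $K$ such that
\begin{equation}
\label{distortion}
K^{-1}\frac{|J_n|}{|J|}\le g_n'(y)\le K\frac{|J_n|}{|J|}\qquad(y\in J,\ n\ge0).
\end{equation}

\emph{Cases (b) and (c).} The numbers $\lambda_n=|J_n|$ are summable, so $n\le\lambda_n^{-1}$ for infinitely many $n$. Take such an $n$, large. Since $\delta_k(x_n)\le\lambda_n$, inequality (\ref{last}) gives $\delta_l(x_n)+\eta_l(x_n)\le\lambda_n^{M_l}$. Along the reversed path $x_n,x_{n-1},\dots,x_0$, the derivatives are
\[
\frac{g_i'(x)}{g_n'(x)}\le K^2\frac{|J_i|}{|J_n|}\le\lambda_n^{-2}.
\]
Lemma \ref{Transport}, for the indices $0$ and $l$, gives $\delta_l(x)\le\lambda_n$. Hence $\delta_l(x)=0$. This holds at every point of every gap, and it holds on $Z_k\cap[0,\eps]$ by (\ref{last}). So $G_l$ is trivial, a contradiction.

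\emph{Case (a).} The group generated by $S_k$ on $J$ has no resilient point and no global fixed point. Let $\mu$ be an invariant Radon measure. Let $\tau_n\in\R^{S_k}$ be the vector of translation numbers on $J_n$ for the measure $(g_n)_*\mu$, which is invariant by (\ref{normal}). The finitely many relations that cut out $V_k$ hold on $J$, provided $\eps$ was chosen small enough, so $0\ne\tau_0\in V_k$. By (\ref{normal}) again, $\tau_{n+1}=s_n\cdot\tau_n$. Thus $\|\tau_n\|$ is bounded away from $0$, by (\ref{distal}).

However, each $h\in S_k$ fixes the endpoints of $J_n$, so $h'=1$ somewhere in $J_n$, and $|h-\id|\le C|J_n|^{1+\alpha}$ on $J_n$. By (\ref{distortion}), $g_n^{-1}hg_n$ converges uniformly to the identity on $J$. Computing its translation number at a point which is not an atom of $\mu$, we find that $\tau_n(h)\to0$. This contradiction completes the proof.
\end{proof}

The growth gap now follows from an argument of Grigorchuk \cite{Gr89}, which we recall.

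\begin{proof}[Proof of Theorem \ref{Gap}]
If $G$ contains a free subsemigroup, its growth is exponential. Otherwise, by Theorem \ref{Main}(c), some finite-index subgroup $H$ has torsion-free nilpotent quotients of unbounded class. The graded Lie algebra
\[
\mathfrak h=\bigoplus_{i\ge1}\big(\gamma_i(H)/\gamma_{i+1}(H)\big)\otimes\Q
\]
is then nonzero in every degree.

Let $I$ be the augmentation ideal of $\Q[H]$. By Quillen's theorem \cite{Quillen}, $\bigoplus I^n/I^{n+1}$ is the enveloping algebra of $\mathfrak h$. The Poincar\'e--Birkhoff--Witt theorem shows that $\dim I^n/I^{n+1}$ is at least the number $p(n)$ of partitions of $n$. But $I^n/I^{n+1}$ is spanned by the products $(s_1-1)\cdots(s_n-1)$ with the $s_i$ generators, and these lie in the span of the ball of radius $n$. So $b_H(n)\ge p(n)$. Since $\log p(n)\sim\pi\sqrt{2n/3}$, the theorem follows.
\end{proof}

For the last theorem we use Yoccoz's family of diffeomorphisms $\phi_{I,J}\colon I\to J$ between compact intervals. These satisfy $\phi_{J,K}\phi_{I,J}=\phi_{I,K}$ and have derivative $1$ at the endpoints. If $1/2\le|J|/|I|\le2$, the $\alpha$-H\"older constant of $\phi_{I,J}'$ is at most
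\begin{equation}
\label{yoccoz}
6\pi\,\Big|\frac{|J|}{|I|}-1\Big|\,|I|^{-\alpha}.
\end{equation}
Suppose that a homeomorphism of an interval permutes, by such maps, a family of subintervals with disjoint interiors and full total measure. If the H\"older constants on the pieces are at most $C$, the homeomorphism is a $C^{1+\alpha}$ diffeomorphism with H\"older constant at most $2C$. These facts are Lemmas 4.1.25 and 4.1.22 of \cite{NavasBook}. The family was used for nilpotent groups by Farb and Franks \cite{FF}, and we choose polynomially decaying lengths as in Parkhe \cite{Parkhe}.

\begin{proof}[Proof of Theorem \ref{Threshold}]
Every element of $\Gamma$ adds to each coordinate of a sequence an integer which depends only on the parities of the preceding coordinates. Reduction modulo $2$ maps $\Gamma$ onto the first Grigorchuk group, which is a torsion group. The elements of the kernel add only even integers, so they commute.

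Consequently, a torsion-free nilpotent quotient of a finite-index subgroup of $\Gamma$ is virtually abelian, and hence abelian. Moreover $\Gamma$ has no free subsemigroup, since its growth is subexponential \cite{Gr85}. By Theorem \ref{Main}(b), its image in $\Germ^{1+\alpha}$ is virtually nilpotent, and so virtually abelian.

We turn to the construction. For each $n$, the group $\Gamma$ acts on the first $n$ coordinates, preserving the lexicographic order of $\Z^n$. Each generator changes the $\ell^1$ norm $|v|$ of a vector by at most $1$. For large $R$, arrange intervals $I_v$, $v\in\Z^n$, of lengths
\[
|I_v|=(R+|v|)^{-n-1}
\]
in lexicographic order, so that they fill a compact interval $B_n$ up to measure zero. Let $g\in\Gamma$ act on $I_v$ by $\phi_{I_v,I_{gv}}$. This extends to an action on $B_n$.

Take $\alpha=1/(n+2)$. For a generator, the quantity (\ref{yoccoz}) is at most $C_nR^{-1/(n+2)}$, uniformly in $v$. Also $|B_n|\to0$ as $R\to\infty$. Since $t^\alpha=O(\omega(t))$, we can choose $R$ so that $|B_n|\le2^{-n}$ and every generator $s$ satisfies $|s'(x)-s'(y)|\le\omega(|x-y|)$ on $B_n$. Its derivative at the endpoints of $B_n$ is $1$.

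Place $B_1,B_2,\dots$ side by side from right to left in $[0,1]$, accumulating at $0$, and let $\Gamma$ act trivially elsewhere. We have $|s'-1|\le\omega(|B_n|)$ on $B_n$, so each generator is a $C^1$ diffeomorphism of $[0,1]$, and $|s'(x)-s'(y)|\le2\omega(|x-y|)$ for all $x,y$. The action is therefore of class $C^{1,\omega}$. A nontrivial element of $\Gamma$ acts nontrivially on $\Z^n$ for all large $n$, so its germ at $0$ is nontrivial.
\end{proof}

\end{document}
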